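\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ent}{ent}

\title[Adjoint shadowing with equilibria]
{Adjoint shadowing on Lorenz-like attractors, with the sharp integrability exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ni's adjoint shadowing lemma extends backpropagation to uniformly hyperbolic flows without equilibria.
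We prove the lemma for every ergodic SRB measure with sectional hyperbolic support, in any dimension, with equilibria allowed and no mixing assumed.
The shadowing covector $\nu$ is still characterized by duality, by an expansion, and by the adjoint equation, but it is usually unbounded. We show that:
\begin{enumerate}
\item $\nu$ is in weak $L^{p_*}$, where $p_*>1$ is given by the eigenvalues at one of the equilibria;
\item $\nu$ is not in $L^{p_*}$ if the observable differs from its mean at that equilibrium;
\item for smooth data, $\nu$ is H\"older exactly when the observable equals its mean at every equilibrium.
\end{enumerate}
For the classical Lorenz equations, $p_*=4.435\ldots$.
Nonuniform hyperbolicity alone is not enough: we give a smooth volume-preserving flow with a hyperbolic SRB measure whose shadowing contribution is infinite.
\end{abstract}

\maketitle

\section{Introduction}

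\subsection{Literature review}

Backpropagation obtains the derivatives of an objective with respect to all parameters from one solution of an inhomogeneous adjoint equation.
In a chaotic system, the solution with zero terminal condition blows up exponentially.
Shadowing methods \cite{WHB,NT} use a solution which does not.
Their adjoint theory is Ni's adjoint shadowing lemma \cite{Ni}, which builds on \cite{Ni18}.
For flows, this lemma assumes a mixing axiom~A attractor, two hypotheses on decay of correlations, and a vector field without zeros.
It produces a H\"older covector field with three equivalent characterizations.
To our knowledge it has not been extended to attractors with equilibria.
The later paper \cite{NiTong} uses it in the axiom~A setting, and \cite{Ni25} handles non-hyperbolic systems by means of noise.

This leaves out the Lorenz attractor, a standard test case for shadowing algorithms, and \cite{Ni} names zeros of the vector field as a case needing new techniques.
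The Lorenz attractor is sectional hyperbolic \cite{Tucker,MM}.
Attractors of this kind with an equilibrium do not have the nonlinear shadowing property \cite{Komuro,WW}.
Moreover, the angle between the flow and the unstable direction becomes arbitrarily small; see \cite{TLD} for the Lorenz equations.

Two groups of earlier results are close to our question.
First, nonzero Lyapunov exponents make inhomogeneous linear equations uniquely solvable among measurable or slowly growing solutions \cite[Section 5.6]{Arnold}, \cite{DS}.
This gives no integrability, so it does not define the averages that shadowing methods compute.
Second, sectional hyperbolic attracting sets have SRB measures \cite{APPV,CYZ,Araujo} and large deviation bounds \cite{AST,CYZ}.
In dimension three, passages near equilibria can be estimated through an expanding interval map \cite{APPV}.
We need the exact exponential rate of long passages in every dimension, and we obtain it without a quotient map.

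\subsection{Main results}

Let $F$ be a $C^2$ vector field on a closed Riemannian manifold $\cM$ of dimension $M$, with flow $f^t$.
A compact attractor in $\R^M$ is covered by changing $F$ far from it.
We keep the notation of \cite{Ni}: $f^t_*$ is the pushforward, $f^{*t}$ the pullback, $x_t=f^tx$, and a subscript $t$ on a field means evaluation at $x_t$.

Let $\rho$ be an ergodic SRB measure.
That is, $\rho$ has a positive Lyapunov exponent, and its conditional measures on the strong unstable manifolds $W^u(x)$ are absolutely continuous.
We assume that its support $K$ is \emph{sectional hyperbolic}.
This means that the equilibria in $K$ are hyperbolic, and that there are a continuous invariant splitting $T_K\cM=V^s\oplus V^{cu}$, with $\dim V^{cu}=u+1\ge2$, and $C,\lambda>0$ such that, for $t\ge0$,
\begin{equation}\label{e:sh}
\begin{gathered}
|f^t_*|V^s(x)|\le Ce^{-\lambda t},\qquad
|f^t_*|V^s(x)|\cdot|f_*^{-t}|V^{cu}(x_t)|\le Ce^{-\lambda t},\\
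|f_*^{-t}w\wedge f_*^{-t}w'|\le Ce^{-\lambda t}|w\wedge w'|
\quad\text{for } w,w'\in V^{cu}(x).
\end{gathered}
\end{equation}
Every sectional hyperbolic attracting set carries finitely many such measures, and they describe Lebesgue almost every orbit in its basin \cite[Theorem A]{Araujo}.

Almost everywhere there is an Oseledets splitting $V^s\oplus\R F\oplus V^u$.
Let $P^s,P^u,P^{cu}$ be the corresponding projections, and put $\om^s=\om\circ P^s$ and $\om^u=\om\circ P^u$.
Let $\eps^c$ be the covector which vanishes on $V^s\oplus V^u$ and has $\eps^cF=1$.
Let $\cA$ be the space of pairs $(\om,\psi)$ of a continuous covector field and a continuous function on $K$ with $F(\psi)=\om F$, under the sup norm.
A \emph{shadowing pair} of a vector field $X$ is a solution $(v,\eta)$ of $\cL_Fv+\eta F=X$.
For measurable fields, this equation and the adjoint equation $\cL_F\nu=-\om$ mean that for each $T>0$, almost everywhere,
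\begin{equation}\label{e:mild}
v_T=f_*^Tv+\int_0^Tf_*^{T-t}(X-\eta F)_t\,dt,
\qquad
\nu=f^{*T}\nu_T+\int_0^Tf^{*t}\om_t\,dt.
\end{equation}
Fields that agree $\rho$-almost everywhere are identified.

\begin{theorem}[adjoint shadowing lemma with equilibria]\label{t:AS}
Let $\rho$ be an ergodic SRB measure with sectional hyperbolic support.
Every continuous vector field has a $\rho$-integrable shadowing pair.
For $(\om,\psi)\in\cA$, each of the following defines the same integrable covector field $\nu=\cS(\om,\psi)$.
\begin{enumerate}
\item $\nu$ is the only integrable covector field such that
\[
\rho(\om v)-\rho(\eta\psi)=\rho(\nu X)
\]
for every smooth $X$ and every integrable shadowing pair $(v,\eta)$ of $X$.
\item Almost everywhere, with absolutely convergent integrals,
\[
\nu=\int_{t\ge0}f^{*t}\om^s_t\,dt-\int_{t\le0}f^{*t}\om^u_t\,dt-\psi\eps^c.
\]
\item $\nu$ is the only measurable solution of $\cL_F\nu=-\om$, $\nu F=-\psi$.
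\end{enumerate}
In particular, let $\Phi$ be a $C^1$ observable and $(\om,\psi)=(d\Phi,\Phi-\rho(\Phi))$.
Then the shadowing contribution $SC:=\rho(\om v)-\rho(\eta\psi)$ does not depend on the integrable pair, and
\[
SC=\rho(\nu X)=\lim_{T\to\infty}\frac1T\int_0^T\nu_tX_t\,dt
\qquad\rho\text{-almost everywhere.}
\]
\end{theorem}

Let $\Sigma$ be the finite set of equilibria in $K$.
A chaotic axiom~A attractor satisfies our assumptions with $\Sigma=\emptyset$, and by (b) our $\cS$ is then the operator of \cite{Ni}.
When $\Sigma\ne\emptyset$, the H\"older continuity proved in \cite{Ni} fails.
The next theorem says what replaces it.

For $\sigma\in\Sigma$, let $\Lambda_\sigma$ be the sum of the eigenvalues of $DF(\sigma)$ with positive real part.
Let $-\mu_\sigma$ be the largest negative real part of an eigenvalue.
Call $\sigma$ \emph{inaccessible} if $W^u(x)\cap W^s(\sigma)=\emptyset$ for almost every $x$, and \emph{accessible} otherwise. Put
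\[
p_\sigma:=\Lambda_\sigma/\mu_\sigma,\qquad
p_*:=\min\{p_\sigma:\sigma\text{ is accessible}\}.
\]

\begin{theorem}[sharp regularity]\label{t:tail}
In Theorem~\ref{t:AS}, suppose $\Sigma\neq\emptyset$.
Then some equilibrium is accessible, and $p_*>u\ge1$.
The covector field $\nu=\cS(\om,\psi)$ has the following properties.
\begin{enumerate}
\item $\rho(|\nu|>R)\le C\|(\om,\psi)\|^{p_*}R^{-p_*}$ for all $R>0$, with $C$ independent of $(\om,\psi)$.
\item If $\sigma$ is accessible and $\psi(\sigma)\ne0$, there is $c>0$ with $\rho(|\nu|>R)\ge cR^{-p_\sigma}$ for all $R\ge1$.
If also $p_\sigma=p_*$, then $\nu\in L^p(\rho)$ exactly for $p<p_*$.
\item If $\nu$ is essentially bounded, then $\psi=0$ on $\Sigma$.
Conversely, if $F$ and $\psi$ are $C^3$, $\om=d\psi$, and $\psi=0$ on $\Sigma$, then $\nu$ is H\"older on $K$.
\end{enumerate}
\end{theorem}

We assume neither non-resonance of the eigenvalues nor smoothness of the stable foliation.
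The strongest statement one could hope for is Theorem~\ref{t:AS} for every SRB measure that is \emph{hyperbolic}, meaning that its zero exponent is simple.
In that generality (b) and (c) are still equivalent, by Lemma~\ref{l:ae}, but the rest is false.

\begin{theorem}[failure for general hyperbolic measures]\label{t:fail}
There is a $C^\infty$ volume-preserving flow without equilibria on a closed $3$-manifold, with an ergodic hyperbolic SRB measure $\rho$ and smooth $\Phi$ and $X$, such that the unique measurable solution $\nu$ of Theorem~\ref{t:AS}(c) for $(d\Phi,\Phi-\rho(\Phi))$ satisfies
\[
\frac1T\int_0^T\nu_tX_t\,dt\to+\infty\qquad\rho\text{-almost everywhere.}
\]
\end{theorem}

Section~\ref{s:prep} collects the background.
Section~\ref{s:center} contains the main work: it bounds $\eps^c$ in terms of past passages near equilibria, and finds the tail of this bound.
Section~\ref{s:adj} and Appendix~\ref{a:holder} prove Theorems~\ref{t:AS} and~\ref{t:tail}.
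Section~\ref{s:fail} proves Theorem~\ref{t:fail}.

\section{Preparations}\label{s:prep}

The positive constants $C$ and $c$ may change between occurrences, and $\asymp$ means equality up to such factors.

\subsection{Sectional hyperbolicity}

The field $P^sF$ is bounded and invariant, so it vanishes. Thus $F\in V^{cu}$.
Consider a probability on $K$ that is invariant under some $f^t$, $t>0$, and gives no mass to $\Sigma$.
By recurrence, the exponent of $F$ is zero almost everywhere.
By \eqref{e:sh}, the other $u$ exponents in $V^{cu}$ are positive.
This applies to $\rho$, which has no atoms.

For $w\in V^{cu}$, the vector $P^uw=w-\eps^c(w)F$ is the contraction of $F\wedge w$ with $\eps^c$.
Both $F$ and $\eps^c$ are invariant, so \eqref{e:sh} gives
\begin{equation}\label{e:key}
|f_*^{-t}P^uw|\le Ce^{-\lambda t}\,|\eps^c_{-t}|\,|w|,\qquad t\ge0.
\end{equation}
Since $P^{cu}$ is bounded, this holds for all tangent vectors $w$.
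Hence all the nonuniformity is carried by $\eps^c$.

The bundles $V^s$ and $V^{cu}$ are H\"older on $K$, as for any dominated splitting of a $C^2$ system \cite{CP}.
We write $J_n(x)=|\det f^n_*|V^{cu}(x)|$.

The map $f^{t_0}$ is ergodic for all but countably many $t_0$ \cite{PS}.
Replacing $F$ by $t_0F$ only rescales $\cS$ and does not change $p_\sigma$.
So we assume that $f:=f^1$ is ergodic, and that the product in the second inequality of \eqref{e:sh} is at most $1/4$ at $t=1$.

Call a pair $y,z\in K$ \emph{horizontal} if $d(y,z)\le\delta_0$ and $w=\exp_y^{-1}z$ satisfies $|P^sw|\le|P^{cu}w|$.
We have $\exp_{y_1}^{-1}z_1=f_*w+O(|w|^2)$.
So we can fix $\delta_0>0$ such that
\begin{equation}\label{e:cone}
(y,z)\text{ horizontal and }d(y_1,z_1)\le\delta_0
\quad\Longrightarrow\quad(y_1,z_1)\text{ horizontal.}
\end{equation}

\subsection{SRB measure and unstable manifolds}

We use the following facts from Pesin theory \cite{BP,LY}.
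The first two hold for all $x$ in a flow-invariant set $\cR$ of full measure, whose points we take to be Oseledets regular and generic for $\rho$ under $f^{-1}$.
\begin{itemize}
\item[(U1)] $W^u(x)$ is an injectively immersed $C^1$ manifold tangent to $V^u(x)$.
We have $f^tW^u(x)=W^u(x_t)$, and $W^u(y)=W^u(x)$ for $y\in W^u(x)\cap\cR$.
The norm of $f_*^{-t}|TW^u(x)$ decays exponentially, uniformly on compact subsets of $W^u(x)$.
\item[(U2)] There are $r(x)>0$ and arbitrarily large $k$ such that the closed ball of radius $r(x)$ about $x_{-k}$ in $W^u(x_{-k})$ is compact.
Here we use the intrinsic distance $d^u$.
\item[(U3)] There is a measurable partition $\xi$ whose atom at almost every $x$ is a neighborhood of $x$ in $W^u(x)$.
For each $f^k\xi$, the conditional measures of $\rho$ have positive continuous densities on the atoms \cite[Section 6.1]{LY}.
\end{itemize}
By recurrence and (U1), for almost every $x$, each compact subset of $W^u(x)$ lies in the atom of $f^k\xi$ at $x$ for some $k$.
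So a set of full measure has full volume in $W^u(x)$ for almost every $x$.
In particular, we may assume that $W^u(x)\subset K$ for $x\in\cR$.

Let $x\in\cR$ and $y\in W^u(x)$.
Backward contraction gives $T_yW^u(x)\subset V^{cu}$.
Also $F(y)\notin T_yW^u(x)$, since otherwise $|F(y_{-k})|$, and hence $|F(x_{-k})|$, would tend to zero.
Thus the \emph{leaf}
\[
L(x):=W^u(x)\times\R
\]
is immersed in $K$ by $(y,t)\mapsto y_t$, with tangent space $V^{cu}$.
We give it the induced metric, and use one symbol for a point and its image.
The map $f$ sends $L(x)$ to $L(x_1)$ by $(y,t)\mapsto(y_1,t)$.
On a leaf, $V^u$ denotes the tangent space of the first factor, and $\eps^c|V^{cu}=dt$.
At points of $\cR$ this agrees with the earlier definitions, and \eqref{e:key} holds on the whole leaf.
If $z\in L(x)$ lies in $\cR$, a time shift identifies $L(z)$ isometrically with $L(x)$.
By Fubini's theorem, a set of full measure has full volume in almost every leaf.

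\subsection{Passages near an equilibrium}

The next lemma is known \cite[Section 2.1]{Araujo}; we include the short argument.

\begin{lemma}\label{l:eig}
For $\sigma\in\Sigma$, the map $DF(\sigma)|V^{cu}$ has the simple eigenvalue $-\mu_\sigma$, and its other $u$ eigenvalues have real part at least $\mu_\sigma+\lambda$.
The eigenvalues on $V^s$ have real part less than $-\mu_\sigma$.
In particular, $p_\sigma>u$.
\end{lemma}

\begin{proof}
By \eqref{e:sh}, the real parts of any two eigenvalues on $V^{cu}$ add up to at least $\lambda$.
So at most one is negative.
If none were, $V^{cu}$ would be uniformly expanded along orbit segments in a small ball about $\sigma$.
Since $\sigma$ is in the support, a typical orbit enters this ball for arbitrarily long stays, with $|F|\ge c$ at each entrance.
Then $F\in V^{cu}$ would be unbounded, which is impossible.
The claim on $V^s$ follows from domination.
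\end{proof}

Put $\kappa=\lambda/4$.
Near $\sigma$ choose $C^2$ coordinates $(a,b)\in\R^{M-u}\times\R^u$ in which the local stable and unstable manifolds are $\{b=0\}$ and $\{a=0\}$.
Write $a=(a^s,a^c)$ with $a^c\in\R$, so that at $\sigma$ the $a^s$-space is $V^s$ and the $(a^c,b)$-space is $V^{cu}$.
For suitable norms, Lemma~\ref{l:eig} gives
\begin{equation}\label{e:step}
|a(y_1)|\le\big(e^{-\mu_\sigma}+Cd(y,\sigma)\big)|a(y)|,\qquad
|b(y_1)|\ge\big(e^{\mu_\sigma+3\kappa}-Cd(y,\sigma)\big)|b(y)|.
\end{equation}

Let $\pi=(a^c,b)$, $U_\sigma=B(\sigma,r_0)$ and $U=\bigcup_\sigma U_\sigma$.
We take $r_0<\delta_0/4$ so small that $\rho(\overline U)<1$ and no orbit of $f$ passes in one step between different balls $B(\sigma,2r_0)$.
We also require that, on $K\cap B(\sigma,2r_0)$, the map $D\pi|V^{cu}$ is uniformly invertible, and $\pi(y)\ne\pi(z)$ for every horizontal pair with $y\ne z$.

\begin{lemma}[one passage]\label{l:pass}
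If $r_0$ is small and $y_0,\dots,y_n\in K\cap B(\sigma,2r_0)$, then
\begin{gather*}
d(y_k,\sigma)\le Ce^{-c\min(k,n-k)},\qquad
|a(y_n)|\le Ce^{-\mu_\sigma n},\qquad
|b(y_0)|\le Ce^{-(\mu_\sigma+2\kappa)n},\\
|f_*^{-n}|V^{cu}(y_n)|\le Ce^{\mu_\sigma n},\qquad
J_n(y_0)\asymp e^{(\Lambda_\sigma-\mu_\sigma)n}.
\end{gather*}
\end{lemma}

\begin{proof}
The first and third bounds follow from \eqref{e:step}.
By the first, $\sum_kd(y_k,\sigma)^\vartheta$ is bounded independently of $n$, for each $\vartheta>0$.
Multiplying the inequalities for $a$ in \eqref{e:step} then gives the second bound.
Trivialize $V^{cu}$ by $D\pi$.
Since $V^{cu}$ is H\"older, the one-step map at $y_k$ differs from the one at $\sigma$ by $O(d(y_k,\sigma)^\vartheta)$ for some $\vartheta>0$.
The map at $\sigma$ has determinant $e^{\Lambda_\sigma-\mu_\sigma}$, and its inverse has norm $e^{\mu_\sigma}$ for the norm $\max(|a^c|,|b|)$.
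Taking products gives the last two bounds.
\end{proof}

\section{Size of the center covector}\label{s:center}

For $x\in\cR$, let $\ell(x)=\min\{k\ge0:x_{-k}\notin U\}$ be the time already spent in the current passage. Define
\[
h(x)=\begin{cases}e^{\mu_\sigma\ell(x)},&x\in U_\sigma,\\1,&x\notin U,\end{cases}
\qquad
H(x)=\sup_{k\ge0}e^{-\kappa k}h(x_{-k}).
\]
Since $x$ is generic for $f^{-1}$ and $\rho(\overline U)<1$, we have $\ell(x_{-k})=o(k)$. Hence
\begin{equation}\label{e:H}
1\le H(x)<\infty,\qquad H(x_{-k})\le e^{\kappa k}H(x).
\end{equation}
We shall show that $|\eps^c|\le CH$ and that $H$ is in weak $L^{p_*}$.

\subsection{Pointwise bound and size of leaves}

\begin{lemma}\label{l:point}
Let $x\in\cR$ and $z\in L(x)$, with $d(z_{-k},x_{-k})\le r_0/2$ for all integers $k\ge0$. Then, for all $k\ge0$,
\[
|\eps^c(z)|\le CH(x),\qquad
|f_*^{-k}P^u(z)|\le CH(x)e^{-\kappa k},\qquad
|f_*^{-k}|V^{cu}(z)|\le CH(x).
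\]
\end{lemma}

\begin{proof}
Let $k_0<k_1<\cdots$ be the times $k\ge0$ with $x_{-k}\notin U$.
At these times $|F(z_{-k})|\ge c$, so the covector $\theta=\langle F,\cdot\rangle/|F|^2$ is bounded at $z_{-k}$.
On $V^{cu}(z)$ define $\theta^j=\theta\circ f_*^{-k_j}$.
Then $\theta^jF=1$, and $\theta^j\to0$ on $V^u$ by (U1).
So $\theta^j\to\eps^c$.

Lemma~\ref{l:pass} gives $|\theta^0|\le Ch(x)$.
It also shows that the covector
\[
\zeta^j=\theta\circ f_*^{k_j-k_{j+1}}-\theta\qquad\text{on }V^{cu}(z_{-k_j})
\]
has norm at most $Ch(x_{-k_j-1})$.
As $\zeta^jF=0$, we have $|\zeta^jw|\le|\zeta^j|\,|F\wedge w|/|F|$.
By \eqref{e:sh},
\[
|\theta^{j+1}-\theta^j|=|\zeta^j\circ f_*^{-k_j}|
\le Ce^{-\lambda k_j}h(x_{-k_j-1})\le Ce^{-(\lambda-\kappa)k_j}H(x).
\]
Summing over $j$ proves the first bound.
Apply it to $z_{-k}\in L(x_{-k})$, and use \eqref{e:H} and \eqref{e:key}, to get the second.
The third follows from $f_*^{-k}w=\eps^c(w)F_{-k}+f_*^{-k}P^uw$.
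\end{proof}

Let $D_r(x)$ be the closed ball of radius $r$ about $(x,0)$ in $L(x)$.
The times at which $H$ is bounded will play the role of the hyperbolic times of \cite{ABV}.

\begin{lemma}\label{l:disc}
There is $c_0\in(0,r_0)$ such that, for $x\in\cR$ and $r\le c_0/H(x)$:
\begin{enumerate}
\item $D_r(x)$ is compact, and its points $(y,t)$ satisfy $|t|\le1$ and $d^u(y_{-k},x_{-k})\le Ce^{-\kappa k}$;
\item $J_k(z_{-k})\asymp J_k(x_{-k})$ for $z\in D_r(x)$ and $k\ge0$;
\item $D_r(x)$ is embedded in $K$, its volume is $\asymp r^{u+1}$, and any two of its points form a horizontal pair.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z(s)$ be a unit-speed path in $L(x)$ from $(x,0)$, of length at most $2r$.
Let $\varphi(s)$ be the supremum over $k\ge0$ of the length of $f^{-k}z([0,s])$.
By (U1), the maps $f_*^{-k}|V^{cu}$ are uniformly bounded along this compact path, so $\varphi$ is continuous.
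As long as $\varphi(s)\le r_0/2$, Lemma~\ref{l:point} gives $\varphi(s)\le CH(x)s\le2Cc_0$.
For small $c_0$ this is less than $r_0/4$.
So Lemma~\ref{l:point} applies along the whole path.

Integrating its first bound gives $|t|\le1$ for small $c_0$.
Integrating its second bound gives the estimate on $d^u$.
By (U2) with a large $k$, the closed ball $D_r(x)$ lies in a compact subset of $L(x)$.
This proves (a).

For (b), write $z=(y,t)$.
Since $\log J_1$ is H\"older, (a) gives $J_k(y_{-k})\asymp J_k(x_{-k})$.
Since $f^t$ commutes with $f^k$ and $|t|\le1$, we also have $J_k(z_{-k})\asymp J_k(y_{-k})$.

For (c), work in the exponential chart at $x$.
When $c_0$ is small, the tangent planes of $D_r(x)$ are uniformly close to $V^{cu}(x)$.
So the orthogonal projection to $V^{cu}(x)$ is a local diffeomorphism which almost preserves lengths.
By compactness we can lift the radial segments of length $r/2$.
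This gives a graph of small slope over the ball of radius $r/2$, and the graph contains $D_{r/4}(x)$.
Dividing $c_0$ by $4$ proves (c).
\end{proof}

\subsection{Probability of a long passage}

For the rest of Section~\ref{s:center}, assume $\Sigma\ne\emptyset$.

\begin{proposition}\label{p:long}
Let $A_{\sigma,\tau}=\{x\in K:x_0,x_1,\dots,x_\tau\in U_\sigma\}$.
Then $\rho(A_{\sigma,\tau})\le Ce^{-\Lambda_\sigma\tau}$ for all $\sigma\in\Sigma$ and all integers $\tau\ge0$.
\end{proposition}

The difficulty is that many small pieces of leaves might accumulate along $W^s(\sigma)$.
We count these pieces by going back to the last time at which the leaf was large.
For $Q>1$ put
\[
G=\{x\in\cR:H(x)\le Q\},\qquad B_n=\{x\in G:x_1,\dots,x_n\notin G\},\qquad B_0=G.
\]
The first lemma is a pressure gap for the segments that avoid $G$, in the spirit of \cite{CT}.
Recall that a set is $(n,\delta)$-separated if any two of its points are more than $\delta$ apart at one of the times $0,\dots,n-1$.

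\begin{lemma}\label{l:gap}
There is $\alpha>0$ with the following property.
For every $\delta>0$ and every sufficiently large $Q$, there is $C$ such that
\[
\sum_{y\in E}J_n(y)^{-1}\le Ce^{-2\alpha n}
\]
for all $n\ge1$ and all $(n,\delta)$-separated sets $E\subset B_n$.
\end{lemma}

\begin{proof}
Put $\bar\mu=\max\mu_\sigma$, $\beta=\kappa/(\kappa+\bar\mu)$ and $3\alpha=\beta\min(\Lambda_\sigma-\mu_\sigma)$.

We first show that a point $x\in B_n$ spends about $\beta n$ steps or more very close to $\Sigma$.
A \emph{run} is a maximal interval $I$ of integers $i\le n$ with $x_i\in U$.
Call it long if $\bar\mu|I|>\log Q$.
Let $1\le j\le n$.
Since $H(x_j)>Q$, there is $i\le j$ with $h(x_i)>Qe^{\kappa(j-i)}$.
Since $H(x)\le Q$, we have $i\ge1$.
The run $I$ containing $i$ satisfies
\[
\bar\mu|I|>\log Q+\kappa(j-i).
\]
So $I$ is long, and it accounts for at most $(1+\bar\mu/\kappa)|I|$ values of $j$.
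Hence the long runs meeting $[1,n]$ have total length at least $\beta n$.
At most $\ell(x)\le C\log Q$ of their elements are less than $1$.
Let $N$ be a closed neighborhood of $\Sigma$.
By Lemma~\ref{l:pass}, each run has at most $C_N$ elements $i$ with $x_i\notin N$.
Thus, for large $Q$,
\begin{equation}\label{e:freq}
\#\{1\le i\le n:x_i\in N\}\ge\Big(1-\frac{C_N\bar\mu}{\log Q}\Big)\beta n-C\log Q,
\end{equation}
with constants independent of $Q$.

Suppose the lemma fails for some $\delta$.
For each fixed $n$ the sums are bounded.
So there are $Q_j\to\infty$, $n_j\ge j\log Q_j$, and corresponding separated sets $E_j$, with
$Z_j:=\sum_{y\in E_j}J_{n_j}(y)^{-1}\ge e^{-2\alpha n_j}$.
Let $m$ be a weak limit of a subsequence of the probabilities
\[
\frac1{n_jZ_j}\sum_{y\in E_j}J_{n_j}(y)^{-1}\sum_{0\le i<n_j}\delta_{y_i}.
\]
Misiurewicz's argument for the variational principle \cite[proof of Theorem 9.10]{Walters} applies to any such sequence of separated sets at a fixed scale.
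It shows that $m$ is $f$-invariant and that its entropy satisfies
\[
\ent(m)-m(\log J_1)\ge\liminf_j n_j^{-1}\log Z_j\ge-2\alpha.
\]

On the other hand, \eqref{e:freq} gives $m(N)\ge\beta$ for every $N$, so $m(\Sigma)\ge\beta$.
Ruelle's inequality \cite{Ruelle} bounds entropy by the integral of the sum of the positive exponents.
For the part of $m$ outside $\Sigma$, this integral equals that of $\log J_1$, because no exponent in $V^{cu}$ is negative.
The part on $\Sigma$ has no entropy, and $\log J_1(\sigma)=\Lambda_\sigma-\mu_\sigma$.
Since entropy is affine, $\ent(m)-m(\log J_1)\le-3\alpha$, a contradiction.
\end{proof}

\begin{lemma}\label{l:transfer}
Fix $Q$ and let $r=c_0/Q$.
For any countable family of measurable sets $Y\subset G$, there is $C$ such that every member satisfies
\[
\rho(Y)\le C\sup_{z\in G}\vol(Y\cap D_r(z)).
\]
\end{lemma}

\begin{proof}
Choose $x\in\cR$ such that almost every point of $L(x)$ visits each $Y$ with frequency $\rho(Y)$ under $f$.
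Let $\Delta^u\subset W^u(x)$ be a compact disc, and put $\Delta=\Delta^u\times[-1,1]$.
Let $\Delta'$ be the product of a compact neighborhood of $\Delta^u$ with $[-2,2]$.
By Lemma~\ref{l:disc}(a), for large $n$ we have $f^{-n}D_r(z)\subset\Delta'$ for all $z\in f^n\Delta\cap G$.

Take a maximal set $\{z^i\}\subset f^n\Delta\cap Y$ whose mutual distances in $L(x_n)$ exceed $r$.
The balls $D_r(z^i)$ cover $f^n\Delta\cap Y$, and the balls $D_{r/2}(z^i)$ are disjoint.
By Lemma~\ref{l:disc}(b,c),
\begin{gather*}
\vol(\Delta\cap f^{-n}Y)\le C\sum_iJ_n(z^i_{-n})^{-1}\vol(Y\cap D_r(z^i)),\\
\sum_iJ_n(z^i_{-n})^{-1}\le C\sum_i\vol(f^{-n}D_{r/2}(z^i))\le C\vol(\Delta').
\end{gather*}
The Ces\`aro means of $\vol(\Delta\cap f^{-n}Y)$ tend to $\rho(Y)\vol(\Delta)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:long}]
Choose $\delta\le\delta_0/2$ so that $\log J_1$ varies by at most $\alpha$ over distance $\delta$.
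Then fix $Q$ so large that Lemma~\ref{l:gap} holds and $\rho(G)>0$.
Put $Y_{n,\tau}=B_n\cap f^{-n}A_{\sigma,\tau}$.
Sorting points by their last visit to $G$ gives
\begin{equation}\label{e:kac}
\rho(A_{\sigma,\tau})=\sum_{n\ge0}\rho(Y_{n,\tau}).
\end{equation}

Fix $D=D_r(z)$ with $z\in G$ and $r=c_0/Q$.
For $n\ge1$, let $E$ be a maximal $(n,\delta)$-separated subset of $B_n$.
For $y\in E$, let $D^y$ consist of the points of $D\cap Y_{n,\tau}$ whose orbit is within $\delta$ of that of $y$ at times $0,\dots,n-1$.
These sets cover $D\cap Y_{n,\tau}$.

Two points of $D^y$ form a horizontal pair, and they remain $\delta_0$-close up to time $n+\tau$.
By \eqref{e:cone} they are still horizontal at that time.
So $\pi\circ f^{n+\tau}$ is injective on $D^y$.
By Lemma~\ref{l:pass}, its Jacobian there is at least
\[
c\,e^{-\alpha n}J_n(y)\,e^{(\Lambda_\sigma-\mu_\sigma)\tau},
\]
and its image lies in $\{|a^c|\le Ce^{-\mu_\sigma\tau},\ |b|\le C\}$.
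Changing variables gives
\[
\vol(D^y)\le Ce^{\alpha n}J_n(y)^{-1}e^{-\Lambda_\sigma\tau}.
\]
By Lemma~\ref{l:gap}, $\vol(D\cap Y_{n,\tau})\le Ce^{-\alpha n}e^{-\Lambda_\sigma\tau}$.
For $n=0$, the same argument applies to the single piece $D\cap Y_{0,\tau}$.
Now apply Lemma~\ref{l:transfer} to the family $\{Y_{n,\tau}\}$, and sum in \eqref{e:kac}.
\end{proof}

\subsection{Only accessible equilibria matter}

\begin{proposition}\label{p:H}
Some equilibrium is accessible, and $\rho(H>R)\le CR^{-p_*}$ for all $R>0$.
\end{proposition}

\begin{proof}
Remove an invariant null set from $\cR$, so that no leaf meets the stable manifold of an inaccessible equilibrium.
Let $\sigma$ be inaccessible, $x\in\cR\cap U_\sigma$, and $r=c_0/H(x)$.
The ball $D_r(x)$ is compact and lies in $B(\sigma,2r_0)$, where $D\pi|V^{cu}$ is uniformly invertible.
If $|b(x)|$ were smaller than a fixed small multiple of $r$, the segment from $\pi(x)$ to $(a^c(x),0)$ would lift to $D_r(x)$.
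The lift would end on $W^s(\sigma)$. Therefore
\[
|b(x)|\ge c/H(x).
\]
Apply this at the entrance point $x_{1-\ell}$, where $\ell=\ell(x)$.
Lemma~\ref{l:pass} and \eqref{e:H} give
\[
e^{(\mu_\sigma+2\kappa)\ell}\le CH(x_{1-\ell})\le Ce^{\kappa\ell}H(x),
\qquad\text{so}\qquad h(x)\le Ce^{-\kappa\ell}H(x).
\]
Hence $h\le\max(C_0,H/2)$ on $U_\sigma$, for some constant $C_0$.

Let $h'$ equal $h$ on the balls $U_\sigma$ of accessible equilibria, and $1$ elsewhere.
Using \eqref{e:H} again,
\[
H(x)\le\max\Big(C_0,\ \tfrac12H(x),\ \sup_{k\ge0}e^{-\kappa k}h'(x_{-k})\Big).
\]
Since $H(x)$ is finite, we may delete the middle term.
If no equilibrium were accessible, $H$ would be bounded.
But $h$ is essentially unbounded near each $\sigma\in\Sigma$, since $\sigma$ is in the support.
This proves the first claim.

By Proposition~\ref{p:long} and invariance, $\rho(h'>R)\le CR^{-p_*}$. So for $R>C_0$,
\[
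\rho(H>R)\le\sum_{k\ge0}\rho(h'>Re^{\kappa k})\le CR^{-p_*}.
\]
Increasing $C$ covers the smaller values of $R$.
\end{proof}

\section{Adjoint shadowing with equilibria}\label{s:adj}

\subsection{Almost-everywhere adjoint shadowing lemma}

The following is the measurable counterpart of the pathwise lemma in \cite{Ni}.
Its existence and uniqueness argument is the standard one for hyperbolic affine cocycles \cite{Arnold}.

\begin{lemma}\label{l:ae}
Let $\rho$ be any non-atomic ergodic hyperbolic measure of the flow, and let $(\om,\psi)\in\cA$.
Then the formula in Theorem~\ref{t:AS}(b) converges almost everywhere, and it gives the only measurable solution of Theorem~\ref{t:AS}(c).
For any integrable shadowing pair $(v,\eta)$ of a continuous $X$, and any $T>0$,
\begin{equation}\label{e:cob}
\int_0^T(\om v-\eta\psi-\nu X)_t\,dt=\nu v-(\nu v)_T\qquad\text{almost everywhere.}
\end{equation}
\end{lemma}

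\begin{proof}
On a vector $w$, the formula reads
\begin{equation}\label{e:nu}
\nu w=\int_0^\infty\om(f_*^tP^sw)\,dt-\int_0^\infty\om(f_*^{-t}P^uw)\,dt-\psi\,\eps^cw.
\end{equation}
At an Oseledets regular point, both integrands decay exponentially.
The adjoint equation in \eqref{e:mild} says that $\nu w-\nu(f_*^Tw)=\int_0^T\om(f_*^tw)\,dt$.
For $w$ in $V^s$ or $V^u$, this follows from \eqref{e:nu} by shifting $t$.
For $w=F$, it follows from $\nu F=-\psi$ and $F(\psi)=\om F$.

The difference $\zeta$ of two solutions satisfies $\zeta F=0$, and $\zeta w=\zeta(f_*^nw)$ for all integers $n$.
By recurrence, $|\zeta_n|$ is bounded along some sequence $n\to+\infty$ and along some sequence $n\to-\infty$.
So $\zeta$ also vanishes on $V^s$ and on $V^u$.

Finally, along almost every orbit, $v$ and $\nu$ agree with absolutely continuous solutions of their equations at $t=0$, at $t=T$, and at almost every $t$.
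For these solutions, the derivative of $\nu v$ is $-\om v+\nu(X-\eta F)$.
Integrating gives \eqref{e:cob}.
\end{proof}

\subsection{Adjoint shadowing lemma}

\begin{proof}[Proof of Theorems~\ref{t:AS} and~\ref{t:tail}(a)]
Lemma~\ref{l:point} with $z=x$, the invariance of $\eps^c$, and \eqref{e:H} give $|\eps^c_{-t}|\le Ce^{\kappa t}H$ for all real $t\ge0$.
Insert this and \eqref{e:key} into \eqref{e:nu}:
\[
|\nu|\le C\|(\om,\psi)\|\,H.
\]
For a continuous $X$, take the pair used in \cite{Ni},
\[
\eta=\eps^cX,\qquad
v=\int_0^\infty f_*^tP^sX_{-t}\,dt-\int_0^\infty f_*^{-t}P^uX_t\,dt.
\]
By \eqref{e:key} at $x_t$, the last integrand is bounded by $Ce^{-\lambda t}|\eps^c|\sup|X|$.
So $|v|+|\eta|\le CH\sup|X|$.
Since $X-\eta F=P^sX+P^uX$, shifting $t$ shows that $(v,\eta)$ solves \eqref{e:mild}.

If $\Sigma=\emptyset$, then $H=1$.
Otherwise, Proposition~\ref{p:H} and Lemma~\ref{l:eig} give the opening claim and part (a) of Theorem~\ref{t:tail}.
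In both cases $H$ is integrable, and so are $\nu$, $v$ and $\eta$.

Lemma~\ref{l:ae} shows that (b) and (c) define the same field.
For (a), take any integrable shadowing pair and divide \eqref{e:cob} by $T$.
By Birkhoff's theorem, the left side tends almost everywhere to $\rho(\om v-\eta\psi-\nu X)$.
The right side tends to zero in measure, because the distribution of $(\nu v)_T$ does not depend on $T$.
So $\nu$ satisfies (a).
If $\nu'$ does too, then $\rho((\nu-\nu')X)=0$ for all smooth $X$, so $\nu'=\nu$.
The formula for $SC$ is Birkhoff's theorem for $\nu X$.
\end{proof}

\subsection{Sharpness of the exponent}

\begin{proof}[Proof of Theorem~\ref{t:tail}(b)]
Write $\mu=\mu_\sigma$ and $\Lambda=\Lambda_\sigma$.
Take $x\in\cR$ such that $\cR$ has full volume in $W^u(x)$ and there is a point $y^*\in W^u(x)\cap W^s(\sigma)$.
Such $x$ do not form a null set.
Until the last paragraph, constants may depend on $x$ and $y^*$.

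The space $T_{y^*}W^s(\sigma)$ has dimension $M-u$, and it contains every vector whose forward images tend to zero.
So it equals $V^s\oplus\R F$, and the intersection at $y^*$ is transverse.
Fix a small $r_1>0$.
By the inclination lemma \cite{PdM}, for large $n$ there are nested neighborhoods $\Delta_n\subset W^u(x)$, shrinking to $y^*$, such that $f^n\Delta_n$ is a graph $\{a=g_n(b):|b|\le r_1\}\subset U_\sigma$, and $g_n\to0$ in $C^1$.

This convergence is exponentially fast.
For $\sup|g_n|$, this follows from Lemma~\ref{l:pass}.
Next, $a\circ f$ is $C^2$ and vanishes on $\{a=0\}$, so its $b$-derivative is $O(|a|)$.
For small $r_1$ this gives
\[
\sup|Dg_{n+1}|\le e^{-\mu}\sup|Dg_n|+C\sup|g_n|.
\]
Let $J^u_n$ be the Jacobian of $f^n$ along $W^u(x)$, and let $y\in\Delta_n$.
Along $y_0,\dots,y_n$, the one-step unstable Jacobians therefore differ from $e^\Lambda$ by errors with bounded sum.
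The graphs are also uniformly expanded.
Using (U1) for the earlier part of the orbit, we get, uniformly in $n$ and $y\in\Delta_n$,
\begin{equation}\label{e:graph}
J_n^u(y)\asymp e^{\Lambda n},\qquad
J_n(y)\asymp e^{(\Lambda-\mu)n},\qquad
\int_0^\infty|f_*^{-t}|V^u(y_n)|\,dt\le C.
\end{equation}

Let $F^\perp$ be the component of $F$ orthogonal to $V^u$.
Since $F$ and $V^u$ are invariant,
\[
|F^\perp(y_n)|=|F^\perp(y)|\,J_n(y)/J^u_n(y)\le Ce^{-\mu n}.
\]
For $y\in\Delta_n\cap\cR$, \eqref{e:nu} and \eqref{e:graph} show that $\nu(y_n)$ has norm at most $C$ on $V^u$.
The vector $F-F^\perp$ lies in $V^u$ and is no longer than $F$. Hence
\[
|\nu F^\perp(y_n)|\ge|\psi(y_n)|-C|F(y_n)|.
\]
Choose $r_2\le r_1$ so that, for large $n$, the right side is at least $|\psi(\sigma)|/2$ whenever $|b(y_n)|\le r_2$.
For those $y$ we get $|\nu(y_n)|\ge ce^{\mu n}$.
By \eqref{e:graph}, they fill a volume of at least $ce^{-\Lambda n}$ in $\Delta_n$.

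Let $\rho^k_x$ be the conditional measures for $f^k\xi$.
For almost every $x$ as above, a neighborhood of $y^*$ lies in the atom of some $f^k\xi$ at $x$.
So by (U3) there are integers $k,j\ge1$ with
\[
\liminf_{n\to\infty}\ e^{\Lambda n}\rho_x^k\{y:|\nu(y_n)|>e^{\mu n}/j\}>0.
\]
One pair $(k,j)$ works on a set of $x$ of positive measure.
Fatou's lemma and invariance give $\rho(|\nu|>e^{\mu n}/j)\ge ce^{-\Lambda n}$ for large $n$, which is the required lower bound.
The statement on $L^p$ follows by combining it with part (a).
\end{proof}

\subsection{Applications and discussion}

\begin{corollary}
Consider the Lorenz equations
\[
\dot x=10(y-x),\qquad\dot y=28x-y-xz,\qquad\dot z=xy-\tfrac83z,
\]
and let $\rho$ be the physical measure of the Lorenz attractor.
Then Theorem~\ref{t:AS} holds.
For a $C^3$ observable $\Phi$, let $\nu=\cS(d\Phi,\Phi-\rho(\Phi))$.
If $\Phi(0)=\rho(\Phi)$, then $\nu$ is H\"older.
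Otherwise, and in particular for $\Phi=z$,
\[
\rho(|\nu|>R)\asymp R^{-p_*}\quad(R\ge1),\qquad
p_*=\tfrac3{16}\big(\sqrt{1201}-11\big)=4.435\ldots
\]
\end{corollary}

\begin{proof}
The attractor is sectional hyperbolic and contains the origin \cite{Tucker}.
It is the support of an ergodic SRB measure \cite[Theorems B and C and their corollaries]{APPV}.
The eigenvalues at the origin are $(-11\pm\sqrt{1201})/2$ and $-8/3$.
The other two equilibria have two-dimensional unstable manifolds, so Lemma~\ref{l:eig} excludes them from $K$.
Hence the origin is accessible, and Theorem~\ref{t:tail} applies.
Finally, $\rho(\dot z)=\rho(x\dot x)=0$ gives $\rho(z)=\frac38\rho(x^2)>0$.
\end{proof}

Adjoint shadowing algorithms look for a bounded solution of the adjoint equation with $\nu F=-\psi$.
If $\psi$ is nonzero at some point of $\Sigma$, no such solution exists on a typical orbit, because $|\nu|\ge|\psi|/|F|$.
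But the measurable solution grows slowly.
By Theorem~\ref{t:tail}(a) and the Borel--Cantelli lemma, its maximum on $[0,T]$ is at most $T^{1/p_*+o(1)}$ on almost every orbit.
The integrand $\nu X$ has finite variance when $p_*>2$.
This covers the Lorenz equations and every case with $u\ge2$.

Our results concern $\cS$ and $SC$ on $K$.
We make no claim about the convergence of a particular algorithm, the unstable contribution, or the existence of the full linear response.

\section{A limitation: general hyperbolic measures}\label{s:fail}

We use the volume-preserving blow-up of Katok and Lewis \cite{KL}.

\begin{proof}[Proof of Theorem~\ref{t:fail}]
Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ act on the flat torus.
In orthonormal eigencoordinates near $0$, $A(x,y)=(qx,q^{-1}y)$ with $q>1$.
Let $r$ be the flat distance to $0$, let $\vartheta$ be the polar angle, and put $s=r^2$.
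Replace $0$ by a boundary circle $\{s=0\}$, and declare $(s,\vartheta)$ to be smooth coordinates near it.
In these coordinates,
\[
A(s,\vartheta)=\big(s\,(q^2\cos^2\vartheta+q^{-2}\sin^2\vartheta),\ \hat A\vartheta\big),
\]
where $\hat A$ is a smooth circle diffeomorphism, and the area form is $\frac12ds\wedge d\vartheta$.
Double the surface along its boundary, with $s<0$ on the second copy.
The same formula extends $A$ to a smooth area-preserving diffeomorphism of the double.

Take the suspension flow with roof $1$ and time coordinate $t\in[0,1)$.
Let $\rho$ be the normalized volume over the first copy; it is ergodic.
The new metric is comparable to the flat one on compact subsets of the punctured torus.
By recurrence, the exponents are therefore $0$ and $\pm\log q$, with $V^u=\R\partial_x$ and $V^s=\R\partial_y$.
The conditional measures on unstable lines are Lebesgue, so $\rho$ is a hyperbolic SRB measure.

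Choose a smooth function $\phi_0$, compactly supported in $(q^{-1},q)$, that equals the logarithm on an open interval $I\ni1$.
Let $\phi=\chi(s)\phi_0(\tan\vartheta)$, where $\chi$ is a cutoff equal to $1$ near $s=0$.
Then $\phi$ is smooth on the double, and $|d\phi|\le C/r$ in the flat metric.
Put $\Phi=\chi_0(t)\phi$, where $\chi_0$ is smooth, supported in $(1/2,1)$, and has integral $1$.

Let $Z=x\partial_x+y\partial_y=2s\partial_s$.
At a point $z=(x,y)$ near $0$, and for $0<t<1/2$, \eqref{e:nu} gives
\[
\nu Z=\sum_{n\ge0}q^{-n}y\,(\partial_y\phi)(A^nz)-\sum_{n\ge1}q^{-n}x\,(\partial_x\phi)(A^{-n}z).
\]
Suppose $y/x\in I$ and $r$ is small.
The term $n=0$ equals $1$.
The terms with $n\ge1$ and $q^nr\le c$ vanish, because $A^{\pm n}z$ is still near $0$ and its slope $q^{\mp2n}y/x$ lies outside $(q^{-1},q)$.
So on the sector $\Gamma_\epsilon=\{\epsilon\le r\le2\epsilon,\ y/x\in I\}$,
\[
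|\nu Z-1|\le C\epsilon\sum_{q^{|n|}>c/\epsilon}\frac{q^{-|n|}}{r(A^nz)}.
\]
The function $1/r$ is in $L^{3/2}$ of the torus, and $A$ preserves area.
So the right side has $L^{3/2}$ norm at most $C\epsilon^2$.
The area of $\Gamma_\epsilon$ is $O(\epsilon^2)$, so H\"older's inequality gives
\[
\int_{\Gamma_\epsilon}\frac{|\nu Z-1|}{2s}\,dx\,dy\le C\epsilon^{2/3}.
\]
This is summable over dyadic $\epsilon$.

Let $X=\chi_1\partial_s$.
Here $\chi_1\ge0$ is smooth, is supported where $|s|$ is small, $\tan\vartheta\in I$ and $0<t<1/2$, and is positive at some point with $s=0$.
We have shown that $\nu X-\chi_1/(2s)$ is $\rho$-integrable.
The function $\chi_1/(2s)$ is nonnegative on the first copy, and its integral is infinite.
By Birkhoff's theorem, the time averages of $\nu X$ tend to $+\infty$ almost everywhere.
\end{proof}

\appendix

\section{H\"older continuity when $\psi$ vanishes at the equilibria}\label{a:holder}

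\begin{proof}[Proof of Theorem~\ref{t:tail}(c)]
If $|\nu|\le C$ almost everywhere, then $|\psi|\le C|F|$ on $K$ by continuity.
So $\psi=0$ on $\Sigma$.

For the converse, we first construct a $C^2$ one-form $\zeta$ near $K$ with $\zeta F=-\psi$.
Away from $\Sigma$, take $-\psi\langle F,\cdot\rangle/|F|^2$.
Near $\sigma\in\Sigma$, the components $F^i$ of $F$ in a chart $(x^i)$ are themselves $C^3$ coordinates, because $DF(\sigma)$ is invertible.
Since $\psi(\sigma)=0$, Hadamard's lemma gives $\psi=\sum_ig_iF^i$ with $g_i\in C^2$, and we take $-\sum_ig_i\,dx^i$.
A partition of unity joins these forms.

Cartan's formula gives $d\psi=d\zeta(F,\cdot)-\cL_F\zeta$.
Insert this into the second integral of \eqref{e:nu}.
The term $\cL_F\zeta$ is a time derivative, and it contributes $\zeta P^uw$ to $\nu w$.
Also, $-\psi\eps^cw=\zeta(\eps^c(w)F)$ and $d\zeta(F,F)=0$.
So, almost everywhere,
\[
\nu w=\int_0^\infty d\psi(f_*^tP^sw)\,dt+\zeta P^{cu}w
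-\int_0^\infty d\zeta\big(f_*^{-t}F,\ f_*^{-t}P^{cu}w\big)\,dt.
\]
Neither $P^u$ nor $\eps^c$ appears on the right, so this formula makes sense on all of $K$.

We finish with the decay-and-sum principle of \cite[Appendix A]{Ni}.
Each integrand is a covector field $\Theta^t$ on $K$, and $\sup|\Theta^t|\le Ce^{-\lambda t}$ by \eqref{e:sh}.
The projections $P^s$ and $P^{cu}$ are $\vartheta$-H\"older for some $\vartheta>0$, and the $C^2$ norms of $f^{\pm t}$ grow at most exponentially.
So in charts, for a small $\vartheta'>0$,
\[
|\Theta^t(x)-\Theta^t(y)|\le C\min\big(e^{-\lambda t},\ e^{Ct}d(x,y)^\vartheta\big)
\le Ce^{-\lambda t/2}d(x,y)^{\vartheta'}.
\]
Integrating in $t$ shows that $\nu$ is H\"older.
\end{proof}

\end{document}
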